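\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}{Remark}[section]

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A sharp symmetrized transport-entropy inequality for the Haar measure on the rotation group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Blaschke--Santal\'o inequality on the group $\SO(n)$ and find all its equality cases. Its dual form is a symmetrized Talagrand inequality for the Haar measure, which requires no centering. The constant is optimal for every $n$, and is less than half of the one given by Ricci curvature. As a consequence, the exponent in the Gromov--Milman concentration inequality for two subsets of $\SO(n)$ can be doubled, and no further improvement is possible. We also obtain a sharp reverse Hardy--Littlewood--Sobolev inequality on $\SO(n)$.
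\end{abstract}

\section{Introduction and main result}

Let $W_2$ be the quadratic Wasserstein distance, and $\Ent_\gamma$ the entropy relative to the standard Gaussian measure $\gamma$. Talagrand's inequality \cite{Ta96} and the triangle inequality give
$$W_2(\mu,\nu)^2\le 4\big(\Ent_\gamma(\mu)+\Ent_\gamma(\nu)\big).$$
Fathi \cite{Fa18} showed that $4$ can be replaced by $2$ when one of the measures is centered, and that this improvement is dual to the functional Santal\'o inequality \cite{Bal,AKM,Leh09}. His theorem has been extended to the sphere \cite{FGSZ}, to several measures \cite{KW,NT} and to other costs \cite{KLR,LMR}.

We show here that a factor $2$ can also be gained for another basic example of concentration of measure, the rotation group. Let $n\ge2$, let $\sigma$ be the Haar probability measure on $\SO(n)$, and let $d$ be the geodesic distance induced by the Hilbert--Schmidt norm. Consider the cost
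$$c(U,V)=-(n-1)\log\det\Big(\frac{U+V}{2}\Big)\in[0,+\infty],$$
and write $\cT_c(\mu,\nu)$ for the infimum of $\int c\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$. For a real $n\times n$ matrix $Z$ of operator norm $\|Z\|<1$, set
$$p_Z(U)=\frac{\det(I-Z^TZ)^{(n-1)/2}}{\det(I+Z^TU)^{n-1}}.$$
These functions are probability densities with respect to $\sigma$. They are the real analogues of Hua's Poisson kernels \cite{Hua}, and they take the place of the Gaussian densities in our main result.

\begin{thm}\label{main_thm}
For all probability measures $\mu$ and $\nu$ on $\SO(n)$,
\begin{equation}\label{eq_main}
\cT_c(\mu,\nu)\le\Ent_\sigma(\mu)+\Ent_\sigma(\nu).
\end{equation}
When the entropies are finite, equality holds if and only if $\mu=p_Z\sigma$ and $\nu=p_{-Z}\sigma$ for some $Z$ with $\|Z\|<1$. In particular,
\begin{equation}\label{eq_w2}
W_2(\mu,\nu)^2\le\frac{8}{n-1}\big(\Ent_\sigma(\mu)+\Ent_\sigma(\nu)\big),
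\end{equation}
and the constant $8/(n-1)$ is optimal for every $n\ge2$.
\end{thm}

Since the work of Gromov and Milman \cite{GM}, the standard estimates on $\SO(n)$ have come from its Ricci curvature, which equals $(n-2)/4$; see \cite[Chapter 5]{Mec}. By the theorems of Bakry--\'Emery and Otto--Villani \cite{BE,OV}, this curvature gives $W_2(\mu,\sigma)^2\le\frac{8}{n-2}\Ent_\sigma(\mu)$, and hence \eqref{eq_w2} with the constant $16/(n-2)$. Theorem \ref{main_thm} says that in the symmetrized inequality the curvature can be replaced by the spectral gap $(n-1)/2$, which is more than twice as large. To our knowledge, this is new for every $n\ge4$.

\begin{rmq}
The factor $2$ is gained when the two entropies are equal. For $\nu=\sigma$, inequality \eqref{eq_w2} only improves $n-2$ to $n-1$, and we do not determine the best constant in that one-sided inequality. The proof uses spinors in an essential way, and does not cover the unitary and symplectic groups.
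\end{rmq}

As in the Gaussian case, the transport inequality is dual to an inequality of Santal\'o type.

\begin{thm}[Santal\'o inequality on $\SO(n)$]\label{thm_san}
Let $f$ and $g$ be nonnegative integrable Borel functions on $\SO(n)$ such that
\begin{equation}\label{eq_hyp}
f(U)\,g(V)\,\det\Big(\frac{U+V}{2}\Big)^{n-1}\le1\qquad\text{for all }U,V\in\SO(n).
\end{equation}
Then
$$\Big(\int f\,d\sigma\Big)\Big(\int g\,d\sigma\Big)\le1.$$
Equality holds if and only if $f=\lambda p_Z$ and $g=\lambda^{-1}p_{-Z}$ almost everywhere, for some $\lambda>0$ and some $Z$ with $\|Z\|<1$.
\end{thm}

For $n=2$ and $n=3$, the double cover $\Spin(n)$ of $\SO(n)$ is the unit sphere of $\R^2$ or $\R^4$. Theorem \ref{thm_san} is then the classical Blaschke--Santal\'o inequality for symmetric convex bodies in these two dimensions, and \eqref{eq_main} is the spherical inequality of Fradelizi, Gozlan, Sadovsky and Zugmeyer \cite{FGSZ} for even measures. For $n\ge4$, the group $\Spin(n)$ is a proper submanifold of the unit sphere of a space of dimension $2^{n-1}$. The theorem becomes a Santal\'o inequality for a singular measure, carried by the cone over this submanifold.

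The proof rests on the fact that this cone is ruled by affine spaces in two dual ways. On each of these spaces the measure is Lebesgue measure, and the scalar product between points of the two rulings is jointly linear. This allows a symmetrization in the spirit of the proof of the classical inequality by Meyer and Pajor \cite{MP}. The closest use of this idea in higher rank that we know of is due to Milman and Yehudayoff \cite{MY}, who fibered the Grassmannian in order to apply Steiner symmetrization to affine quermassintegrals. Our ruling is a spinorial form of a fibration of $\SO(n)$ used by Neretin \cite{Ner} to compute matrix integrals.

The inequality descends to the Stiefel manifolds, where it remains sharp.

\begin{thm}\label{thm_stiefel}
Let $1\le k<n$, and let $\sigma_k$ be the invariant probability measure on the set of $n\times k$ matrices with orthonormal columns. Put
$$c_k(X,Y)=-(n-1)\log\det\Big(\frac{I_k+X^TY}{2}\Big).$$
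Then $\cT_{c_k}(\mu,\nu)\le\Ent_{\sigma_k}(\mu)+\Ent_{\sigma_k}(\nu)$ for all probability measures $\mu$ and $\nu$. Equality holds for the laws of the first $k$ columns under $p_Z\sigma$ and $p_{-Z}\sigma$, whenever the last $n-k$ columns of $Z$ vanish.
\end{thm}

The case $k=1$ is a limiting form of the reverse Hardy--Littlewood--Sobolev inequality on the sphere, due to Dou and Zhu \cite{DZ}.

The three theorems are proved in Section 2. Section 3 contains a reverse Hardy--Littlewood--Sobolev inequality on $\SO(n)$, and Section 4 the application to concentration of measure.

\section{Proofs}

\subsection{The cone over the spin group}

We recall some standard facts, which can be found in \cite{Che}. The Clifford algebra is generated by $\R^n$, with the relations $xy+yx=2\,x\cdot y$. We give it the scalar product $\ip{\cdot}{\cdot}$ for which the products $e_{i_1}\cdots e_{i_k}$, $i_1<\dots<i_k$, form an orthonormal basis. Left and right multiplication by a unit vector of $\R^n$ are then symmetric isometries. If $(x_i)$ and $(y_j)$ are two orthogonal families of $k$ vectors, then $\ip{x_1\cdots x_k}{y_1\cdots y_k}=\det(x_i\cdot y_j)$.

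Let $E$ be the even part of the algebra. The products of an even number of unit vectors form the connected group $\Spin(n)$, which lies in the unit sphere of $E$ and spans $E$. The formula $U_\omega x=\omega x\omega^{-1}$ defines a homomorphism onto $\SO(n)$, with kernel $\{\pm1\}$. A rotation with angles $\theta_j$ in mutually orthogonal planes, with orthonormal bases $(x_j,y_j)$, lifts to $\pm\prod_j(\cos\frac{\theta_j}2+\sin\frac{\theta_j}2\,y_jx_j)$. Therefore, if $\theta_j\in[0,\pi]$ are the angles of $U_\omega^{-1}U_{\omega'}$,
\begin{equation}\label{eq_det}
\ip{\omega}{\omega'}^2=\prod_j\cos^2\frac{\theta_j}{2}=\det\Big(\frac{U_\omega+U_{\omega'}}{2}\Big).
\end{equation}

We work on the cone $\cC=\{r\omega:\ r>0,\ \omega\in\Spin(n)\}$, with the measure
$$dm=(2n-2)\,r^{2n-3}\,dr\,d\omega,$$
where $d\omega$ is the Haar probability measure. We regard $m$ as a measure on $E$. The centered ball of radius $r$ has measure $r^{2n-2}$. We set $U_{r\omega}=U_\omega$.

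For $u,v\in\R^n$, let $S_{u,v}\psi=u\psi v$. When $u$ and $v$ are unit vectors, $S=S_{u,v}$ is a symmetric involution of $E$. Let $E_+$ and $E_-$ be its eigenspaces, and $\cC_\pm=\cC\cap E_\pm$. For $\psi\in\cC$ we have $S\psi=u\,(U_\psi v)\,\psi$, so that
$$\cC_\pm=\{\psi\in\cC:\ U_\psi v=\pm u\}.$$
Each of these sets is the cone over a coset of $\Spin(n-1)$. The next lemma describes the two rulings.

\begin{lem}\label{lem_fib}
Fix unit vectors $u$ and $v$.
\begin{enumerate}
\item[(i)] The map $(a,\phi)\mapsto(1+au)\phi$ is a diffeomorphism from $u^\perp\times\cC_\pm$ onto $\cC\setminus\cC_\mp$. It sends $da\otimes m_\pm$ to $m$, where $da$ is Lebesgue measure and $m_\pm$ is a measure of full support on $\cC_\pm$.
\item[(ii)] If $a\in u^\perp$ and $\phi\in\cC_\pm$, then $au\phi\in E_\mp$. In these coordinates, $\pm S$ is the map $a\mapsto-a$, and $|(1+au)\phi|^2=(1+|a|^2)|\phi|^2$.
\item[(iii)] For $\phi\in\cC_+$ and $\eta\in\cC_-$, define $\ell(\phi,\eta)\in u^\perp$ by $a\cdot\ell(\phi,\eta)=\ip{au\phi}{\eta}$. Then, for all $a,b\in u^\perp$,
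\begin{equation}\label{eq_pair}
\ip{(1+au)\phi}{(1+bu)\eta}=(a-b)\cdot\ell(\phi,\eta).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Changing $v$ into $-v$ exchanges the two signs, so in (i) and (ii) we only consider $\cC_+$. Since $1+au=(u+a)u$, the element $s_a=(1+au)/\sqrt{1+|a|^2}$ belongs to $\Spin(n)$, and
$$U_{s_a}u=\frac{(1-|a|^2)u+2a}{1+|a|^2}.$$
This is the inverse stereographic projection from $u^\perp$ onto $S^{n-1}\setminus\{-u\}$. So each $\omega\in\Spin(n)$ with $U_\omega v\ne-u$ is uniquely of the form $s_a\omega_0$ with $U_{\omega_0}v=u$.

If $\omega$ has the Haar distribution, then $U_\omega v$ is uniform on the sphere, so $a$ has a density proportional to $(1+|a|^2)^{-(n-1)}$. Moreover, $\omega_0$ is uniform on its coset and independent of $a$. Now $r\omega=(1+au)t\omega_0$ with $r=t\sqrt{1+|a|^2}$, and for fixed $a$,
$$(1+|a|^2)^{-(n-1)}\,r^{2n-3}\,dr=t^{2n-3}\,dt.$$
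This proves (i), with $dm_+$ proportional to $t^{2n-3}\,dt\,d\omega_0$.

Since $a$ and $u$ anticommute, $S(au\phi)=-au\,S\phi$, which gives (ii). As $E_+\perp E_-$, the left-hand side of \eqref{eq_pair} reduces to $\ip{au\phi}{\eta}+\ip{\phi}{bu\eta}$. The last term equals $\ip{ub\phi}{\eta}=-\ip{bu\phi}{\eta}$, which gives (iii).
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{thm_san}}

We prove a more general rearrangement inequality. For $A\subset\cC$, let $A^*$ be the intersection of $\cC$ with the centered ball such that $m(A^*)=m(A)$.

\begin{prop}\label{prop_rearr}
Let $\Phi:\R\to\R$ be even and convex, and let $A,B\subset\cC$ be bounded Borel sets. Then
$$\int_A\int_B\Phi(\ip{\psi}{\chi})\,dm(\chi)\,dm(\psi)\ge\int_{A^*}\int_{B^*}\Phi(\ip{\psi}{\chi})\,dm(\chi)\,dm(\psi).$$
\end{prop}

\begin{proof}
Fix a closed centered ball $D$ containing $A$ and $B$. Let $\mathcal F$ be the set of pairs of functions $\rho_1,\rho_2:\cC\to[0,1]$ that vanish outside $D$ and have integrals $m(A)$ and $m(B)$. It is weak-$*$ compact in $L^\infty(m)^2$. The functional
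$$J(\rho_1,\rho_2)=\iint\Phi(\ip{\psi}{\chi})\,\rho_1(\psi)\rho_2(\chi)\,dm\,dm$$
is continuous on $\mathcal F$, because its kernel is a uniform limit of polynomials on $D\times D$. Among the minimizers of $J$, choose one for which $\int|\psi|^2(\rho_1+\rho_2)\,dm$ is smallest. We claim that $\rho_1$ and $\rho_2$ are radial.

Fix unit vectors $u,v$. For $\phi\in\cC_+$, consider the compactly supported measure $\rho_1((1+au)\phi)\,da$ on $u^\perp$. Let $\pi_\phi(da,da')$ be the optimal coupling, for the quadratic cost, of this measure with its image under $a\mapsto-a$. It depends measurably on $\phi$ \cite[Corollary 5.22]{Vil09}. By McCann's displacement convexity \cite{McC}, the midpoint of two measures with densities at most $1$ also has density at most $1$. By Lemma \ref{lem_fib}(i), the image of $\pi_\phi(da,da')\,m_+(d\phi)$ under
$$(a,a',\phi)\longmapsto\Big(1+\frac{a+a'}{2}\,u\Big)\phi$$
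is therefore of the form $\tilde\rho_1m$ with $0\le\tilde\rho_1\le1$. By Lemma \ref{lem_fib}(ii), it is supported in $D$. Define $\tilde\rho_2$ from $\rho_2$ in the same way, but using the ruling over $\cC_-$, with couplings $\pi'_\eta(db,db')$. Then $(\tilde\rho_1,\tilde\rho_2)\in\mathcal F$.

Since $\Phi$ is convex and even,
$$\Phi\Big(\Big(\frac{a+a'}{2}-\frac{b+b'}{2}\Big)\cdot\ell\Big)\le\frac12\Phi\big((a-b)\cdot\ell\big)+\frac12\Phi\big(((-a')-(-b'))\cdot\ell\big).$$
Here $-a'$ has the same distribution as $a$, and $-b'$ has the same distribution as $b$. Integrating and using \eqref{eq_pair}, we get $J(\tilde\rho_1,\tilde\rho_2)\le J(\rho_1,\rho_2)$. On the other hand, the parallelogram identity gives
$$\int|\psi|^2(\rho_1-\tilde\rho_1)\,dm=\frac14\iint|\phi|^2\,|a-a'|^2\,d\pi_\phi\,dm_+(\phi),$$
and similarly for $\rho_2$. Our choice of minimizer thus forces $a=a'$ and $b=b'$ almost everywhere. This means that $\rho_1$ is invariant under $S_{u,v}$, and $\rho_2$ under $-S_{u,v}$.

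This holds for all $u$ and $v$. Since $S_{u,v}S_{u',v}$ is left multiplication by $uu'$, both functions are invariant under left multiplication by $\Spin(n)$, which proves the claim. Finally, when $\rho_2$ is radial, $\int\Phi(\ip{\psi}{\chi})\rho_2(\chi)\,dm(\chi)$ is a nondecreasing function of $|\psi|$. So $J$ does not increase if we replace $\rho_1$ by $\mathbf 1_{A^*}$, and then $\rho_2$ by $\mathbf 1_{B^*}$.
\end{proof}

Take $\Phi(t)=(|t|-1)_+$. If $|\ip{\psi}{\chi}|\le1$ on $A\times B$, the proposition shows that the product of the radii of $A^*$ and $B^*$ is at most $1$. After a truncation, we obtain for all Borel sets $A,B\subset\cC$ of positive measure
\begin{equation}\label{eq_sets}
|\ip{\psi}{\chi}|\le1\ \text{ on }A\times B\quad\Longrightarrow\quad m(A)\,m(B)\le1.
\end{equation}
Given $f$ and $g$ as in Theorem \ref{thm_san}, let
\begin{equation}\label{eq_AB}
A=\{r\omega:\ r^{2n-2}\le f(U_\omega)\},\qquad B=\{r\omega:\ r^{2n-2}\le g(U_\omega)\}.
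\end{equation}
Then $m(A)=\int f\,d\sigma$ and $m(B)=\int g\,d\sigma$. By \eqref{eq_det}, condition \eqref{eq_hyp} is the hypothesis of \eqref{eq_sets}. This proves the inequality.

\subsection{Proof of the equality cases in Theorem \ref{thm_san}}

We first describe the symmetries of \eqref{eq_sets}. Let $\mathfrak p$ be the span of the maps $S_{u,v}$. Its elements are symmetric, and they have trace zero because left multiplication by $au$, with $a\perp u$, anticommutes with $S_{u,v}$. Let $\mathfrak k$ be the space of skew-symmetric maps $\psi\mapsto\xi\psi+\psi\xi'$, where $\xi$ and $\xi'$ are bivectors. Then $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is a Lie algebra, the image of $\mathfrak{so}(n,n)$ under a half-spin representation \cite{Che}. Let $G\subset GL(E)$ be the corresponding connected group. It is stable under transposition, and its Cartan decomposition \cite[Theorem 6.31]{Kna} gives
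\begin{equation}\label{eq_cartan}
\{h^Th:\ h\in G\}=\exp\mathfrak p.
\end{equation}

\begin{lem}\label{lem_group}
The group $G$ preserves $\cC$ and $m$. For each $P\in\mathfrak p$ there is a matrix $Z$ with $\|Z\|<1$ such that
$$\ip{e^{\pm P}\omega}{\omega}^{-(n-1)}=p_{\pm Z}(U_\omega)\qquad\text{for all }\omega\in\Spin(n),$$
and every $Z$ with $\|Z\|<1$ arises in this way.
\end{lem}

\begin{proof}
The group is generated by $\exp\mathfrak k$, which acts by left and right translations, and by the maps $e^{tS_{u,v}}$ with $u,v$ unit vectors. The latter act by a scalar on $\cC_-$, and by $(a,\phi)\mapsto(e^{-2t}a,e^t\phi)$ on $u^\perp\times\cC_+$. They preserve $da\otimes m_+$, since $m_+$ is homogeneous of degree $2n-2$.

By the singular value decomposition, $P=\sum_it_iS_i$, where $S_i=S_{u_i,v_i}$ for two orthonormal bases $(u_i)$ and $(v_i)$. The $S_i$ are commuting involutions. With $w_i=U_\omega v_i$, and for distinct indices,
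$$\ip{S_{i_1}\cdots S_{i_k}\omega}{\omega}=\ip{w_{i_k}\cdots w_{i_1}}{u_{i_k}\cdots u_{i_1}}=\det(u_{i_r}\cdot w_{i_s})_{r,s}.$$
Expanding $e^{\pm P}=\prod_i(\cosh t_i\pm\sinh t_i\,S_i)$, we get
$$\ip{e^{\pm P}\omega}{\omega}=\Big(\prod_i\cosh t_i\Big)\det(I\pm Z^TU_\omega),\qquad Z=\sum_i(\tanh t_i)\,u_iv_i^T.$$
It remains to note that $\prod_i\cosh t_i=\det(I-Z^TZ)^{-1/2}$.
\end{proof}

In particular, $\int p_Z\,d\sigma=m(\{|e^{P/2}\psi|\le1\})=1$. By \eqref{eq_det} and the Cauchy--Schwarz inequality, the pair $(p_Z,p_{-Z})$ satisfies \eqref{eq_hyp}. It is therefore an equality case. For the converse we need an algebraic fact.

\begin{lem}\label{lem_alg}
Let $\zeta$ be a product of an odd number of nonzero vectors, and let $\ell$ be its orthogonal projection on $\R^n$. If $\ell\ne0$, then $\ip{xyz}{\zeta}=0$ for all $x,y,z\in\R^n$ orthogonal to $\ell$.
\end{lem}

\begin{proof}
The map $Ox=\zeta x\zeta^{-1}$ is an orthogonal transformation of $\R^n$. If it fixes a unit vector $x$, then $x\zeta x=\zeta$. Projecting on $\R^n$ gives $x\ell x=\ell$, so $x$ is parallel to $\ell$. Hence the range of $O-I$ contains $\ell^\perp$. For $y,z\in\ell^\perp$ and any $x\in\R^n$, the element $yzx-xyz$ is a linear combination of $y$ and $z$, and is thus orthogonal to $\zeta$. Therefore
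$$\ip{xyz}{\zeta}=\ip{yzx}{\zeta}=\ip{yz}{\zeta x}=\ip{yz}{(Ox)\zeta}=\ip{(Ox)yz}{\zeta}.$$
So $x\mapsto\ip{xyz}{\zeta}$ vanishes on the range of $O-I$.
\end{proof}

Call $(K,L)$ an \emph{extremal pair} if $K$ and $L$ are origin-symmetric convex bodies in $E$, with $L$ contained in the polar body $K^\circ$ and $m(K)m(L)=1$. We have $m(K)=\int\|\omega\|_K^{2-2n}\,d\omega$, so two nested symmetric convex bodies of equal measure define the same norm on $\cC$. For an extremal pair, \eqref{eq_sets} shows that this applies to $K\subset(L\cap\cC)^\circ$. Thus
\begin{equation}\label{eq_contact}
\|\psi\|_K=\max_{\chi\in L\cap\cC}\ip{\psi}{\chi}\qquad\text{for all }\psi\in\cC.
\end{equation}

Suppose that equality holds in Theorem \ref{thm_san}. A set of positive measure spans $E$, since a nonzero linear form is a nonzero analytic function on the connected manifold $\Spin(n)$. So the closed convex hulls $K$ and $L$ of the sets \eqref{eq_AB} have nonempty interior, and they are bounded because each lies in the polar of the other. By \eqref{eq_sets}, they form an extremal pair, and $f(U_\omega)=\|\omega\|_K^{2-2n}$ and $g(U_\omega)=\|\omega\|_L^{2-2n}$ almost everywhere. By Lemma \ref{lem_group}, it suffices to find $P\in\mathfrak p$ and $s>0$ such that
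\begin{equation}\label{eq_goal}
\|\psi\|_K^2=s\ip{e^P\psi}{\psi},\qquad\|\psi\|_L^2=s^{-1}\ip{e^{-P}\psi}{\psi}\qquad\text{on }\cC.
\end{equation}

For $n=2$ and $n=3$, the measure $m$ is a multiple of Lebesgue measure on $E$. By Saint-Raymond's theorem \cite{SR}, $K$ is an ellipsoid and $L=K^\circ$. Since $\ip{S_{u,v}\omega}{\omega}=u\cdot U_\omega v$, the space $\mathfrak p$ has dimension $2$ and $9$ respectively, so it contains all symmetric maps of trace zero. This gives \eqref{eq_goal}. From now on $n\ge4$.

\medskip
\noindent\emph{Step 1: the fibers are ellipsoids.} Fix unit vectors $u,v$. For $\phi\in\cC_+$ and $\eta\in\cC_-$, consider the convex sets
$$K_\phi=\{a\in u^\perp:\ (1+au)\phi\in K\},\qquad L_\eta=\{b\in u^\perp:\ (1+bu)\eta\in L\}.$$
Let $K^\sharp$ and $L^\sharp$ be the closed convex hulls of the subsets of $\cC$ with fibers $\frac12(K_\phi-K_\phi)$ and $\frac12(L_\eta-L_\eta)$. They are bounded and symmetric, and $L^\sharp\subset(K^\sharp)^\circ$ by \eqref{eq_pair}. The Brunn--Minkowski inequality on the fibers gives $m(K^\sharp)\ge m(K)$ and $m(L^\sharp)\ge m(L)$. By \eqref{eq_sets} both are equalities, and $(K^\sharp,L^\sharp)$ is an extremal pair. By the equality case of the Brunn--Minkowski inequality, $K_\phi$ has a center of symmetry for almost every $\phi$ whose fiber meets the interior of $K$. By continuity, this is true for every such $\phi$.

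Let $\zeta$ be a product of an odd number of unit vectors, and $Q_\zeta=\{x\in\R^n:\ x\zeta\in K\}$. Given any unit vector $u$, put $\phi=u\zeta$ and $v=U_\phi^{-1}u$, so that $\phi\in\cC_+$. For $t\ne0$, the section of $Q_\zeta$ by the hyperplane $\{x\cdot u=t\}$ is $t(u+K_{t\phi})$. So all hyperplane sections of $Q_\zeta$ are centrally symmetric. By a classical theorem going back to Brunn (see \cite{Bur}), a convex body of dimension at least $3$ with this property is an ellipsoid. Hence $x\mapsto\|x\zeta\|_K^2$ is a quadratic form.

Fix $u$ and $v$ again. We can now write, for $\phi\in\cC_+$,
$$\big\|\big(1+(\alpha(\phi)+a)u\big)\phi\big\|_K=N(a,\phi):=\sqrt{\tau(\phi)+a\cdot M(\phi)a}.$$
Here $\alpha(\phi)\in u^\perp$, $\tau(\phi)>0$, and $M(\phi)$ is positive definite. These three functions are locally Lipschitz, since a quadratic form is determined by finitely many of its values. Moreover, $\alpha(t\phi)=\alpha(\phi)$ for $t\ne0$. Let $\beta(\eta)$ be the analogue of $\alpha(\phi)$ for $L$ and $\eta\in\cC_-$.

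The set $\{N\le1\}$ is contained in $K^\sharp$ and has the same measure. By continuity and homogeneity, $\|(1+au)\phi\|_{K^\sharp}=N(a,\phi)$. In the same way, $(1+bu)\eta\in L^\sharp$ if and only if $\beta(\eta)\pm b\in L_\eta$.

\medskip
\noindent\emph{Step 2: a differential equation for the centers.} Let $\phi\in\cC_+\cap\Spin(n)$ be a point at which $\alpha$, $\tau$ and $M$ are differentiable, and let $a\in u^\perp\setminus\{0\}$. By \eqref{eq_contact} for the pair $(K^\sharp,L^\sharp)$, there is $\chi\in L^\sharp\cap\cC$ with $\ip{(1+au)\phi}{\chi}=N(a,\phi)$. If $\chi$ were in $\cC_+$, this scalar product would be $\ip{\phi}{\chi}\le N(0,\phi)<N(a,\phi)$. So $\chi=(1+bu)\eta$ with $\eta\in\cC_-$.

For arbitrary $(a',\phi')$, take the scalar products of the points $(1+(\alpha(\phi')\pm a')u)\phi'$ with the points $\pm(1+(\beta(\eta)\pm b)u)\eta$ of $L$, with matching signs. By \eqref{eq_pair},
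$$\big|(\alpha(\phi')-\beta(\eta))\cdot\ell(\phi',\eta)\big|\le N(a',\phi')-(a'-b)\cdot\ell(\phi',\eta).$$
The right-hand side is nonnegative and vanishes at $(a,\phi)$, so its differential vanishes there. Differentiating in $a'$ gives
$$\ell:=\ell(\phi,\eta)=M(\phi)a/N(a,\phi).$$
Furthermore, the function $\phi'\mapsto(\alpha(\phi')-\beta(\eta))\cdot\ell(\phi',\eta)$ vanishes at $\phi$, together with its differential. In particular $x=\alpha(\phi)-\beta(\eta)$ is orthogonal to $\ell$.

Let $y,z\in u^\perp$ be orthonormal and orthogonal to $\ell$, and differentiate along the curve $e^{tyz}\phi$, which stays in $\cC_+$. With $\zeta=\eta(u\phi)^{-1}$, we get
$$\ell\cdot\frac{d}{dt}\Big|_{t=0}\alpha(e^{tyz}\phi)=-\ip{xu\,yz\,\phi}{\eta}=-\ip{xyz}{\zeta}=0.$$
The last equality is Lemma \ref{lem_alg}: the projection of $\zeta$ on $\R^n$ is $\ell$, by the definition of $\ell$ and because $\ip{u}{\zeta}=\ip{\phi}{\eta}=0$. As $a$ varies, $\ell$ takes every direction in $u^\perp$. So for almost every $\phi$, the derivative of $\alpha$ along the rotations of any plane in $u^\perp$ lies in that plane.

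\medskip
\noindent\emph{Step 3: solving the equation.} Fix $\phi_0\in\cC_+$ and write $U_\phi=WU_{\phi_0}$. This turns $\alpha$ into a Lipschitz function of $W\in\SO(u^\perp)$. For a skew-symmetric map $X$ of $u^\perp$, let $D_X\alpha(W)=\frac{d}{dt}|_{t=0}\,\alpha(e^{tX}W)$. Take an orthonormal basis $(e_i)$ of $u^\perp$, whose dimension is at least $3$, and let $X_{ij}=e_ie_j^T-e_je_i^T$.

By Step 2, $D_{X_{ij}}\alpha=\kappa_{ij}e_i-\kappa_{ji}e_j$ for some bounded functions $\kappa_{ij}$. For distinct $i,j,k$, Step 2 applied to the plane spanned by $e_i+e_k$ and $e_j$ gives $\kappa_{ij}=\kappa_{kj}$. Hence there is a bounded function $\kappa$ with values in $u^\perp$ such that $D_X\alpha=X\kappa$ for all $X$.

Consider the distributions $R_X=D_X\kappa-X\kappa$. The relation $[D_X,D_Y]=-D_{[X,Y]}$, applied to $\alpha$, reads $XR_Y=YR_X$. Take $X=X_{ij}$ and $Y=X_{jk}$ with $i,j,k$ distinct, and write $R^i_{jk}$ for the $i$-th component of $R_{X_{jk}}$. We obtain
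$$R^j_{jk}e_i-R^i_{jk}e_j=R^k_{ij}e_j-R^j_{ij}e_k.$$
Thus $R^j_{jk}=R^j_{ij}=0$, and $R^i_{jk}$ changes sign under a cyclic permutation of the indices. Applying this permutation three times shows that $R^i_{jk}=0$. So $D_X\kappa=X\kappa=D_X\alpha$ for all $X$, and the functions $W^{-1}\kappa$ and $\alpha-\kappa$ are constant. In other words,
\begin{equation}\label{eq_alpha}
\alpha(\phi)=a_0+U_\phi a_1\qquad\text{for some }a_0\in u^\perp,\ a_1\in v^\perp.
\end{equation}

Let $\psi_+=\frac12(\psi+u\psi v)$ be the projection of $\psi$ on $E_+$, and define
$$T\psi=a_0u\,\psi_++\psi_+\,a_1v=\tfrac12\big(a_0u\psi+\psi a_1v+a_0\psi v-u\psi a_1\big).$$
The second expression shows that $T\in\mathfrak g$. The first shows that $T$ vanishes on $E_-$ and takes its values in $E_-$, so $e^T=I+T$. For $\phi\in\cC_+$ we have $\phi a_1v=(U_\phi a_1)u\phi$, so \eqref{eq_alpha} gives $T\phi=\alpha(\phi)u\phi$. Hence the translation of the fibers $(a,\phi)\mapsto(a+\alpha(\phi),\phi)$ is the restriction of the element $e^T$ of $G$.

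\medskip
\noindent\emph{Step 4: conclusion.} The function $h\mapsto\int_K|h\psi|^2\,dm$ on $G$ has the form $\tr(h^ThC)$, with $C$ positive definite. By \eqref{eq_cartan}, and since the elements of $\mathfrak p$ have trace zero, it attains its minimum at some $h\in G$. The pair $(K',L')=(hK,(h^T)^{-1}L)$ is extremal, and we apply Steps 1--3 to it. For any $u,v$, the center of $K'_\phi$ is $\alpha(\phi)$, so that
$$\int_{K'}|e^{-T}\psi|^2\,dm=\int_{K'}|\psi|^2\,dm-\int\operatorname{vol}(K'_\phi)\,|\alpha(\phi)|^2\,|\phi|^2\,dm_+(\phi).$$
By minimality, $\alpha=0$. So the restriction of $\|\cdot\|_{K'}$ to $\cC$ is invariant under every $S_{u,v}$, and is therefore equal to $\sqrt s\,|\cdot|$ for some $s>0$. By \eqref{eq_contact}, with the roles of the two bodies exchanged, $\|\cdot\|_{L'}=|\cdot|/\sqrt s$ on $\cC$. This is \eqref{eq_goal} with $e^P=h^Th$, and the proof of Theorem \ref{thm_san} is complete.

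\subsection{Proof of Theorem \ref{main_thm}}

The inequality follows by the duality argument of \cite{Fa18}. We may assume that both entropies are finite. The cost $c$ is nonnegative and lower semicontinuous, so $\cT_c(\mu,\nu)$ is the supremum of $\int F\,d\mu+\int H\,d\nu$ over continuous functions with $F(U)+H(V)\le c(U,V)$ \cite[Theorem 1.3]{Vil03}. For such a pair, let $\sigma^F$ and $\sigma^H$ be the probability measures proportional to $e^F\sigma$ and $e^H\sigma$. Then
\begin{multline}\label{eq_def}
\Ent_\sigma(\mu)+\Ent_\sigma(\nu)-\int F\,d\mu-\int H\,d\nu\\
=\Ent_{\sigma^F}(\mu)+\Ent_{\sigma^H}(\nu)-\log\Big(\int e^Fd\sigma\int e^Hd\sigma\Big).
\end{multline}
By Theorem \ref{thm_san}, the right-hand side is a sum of three nonnegative terms. This proves \eqref{eq_main}.

Since $\log p_Z(U)+\log p_{-Z}(V)\le c(U,V)$, equality holds for $\mu=p_Z\sigma$ and $\nu=p_{-Z}\sigma$. Conversely, suppose that equality holds for $\mu=f\sigma$ and $\nu=g\sigma$. Along a maximizing sequence $(F_j,H_j)$, the three terms in \eqref{eq_def} tend to zero. By Pinsker's inequality, the densities of $\sigma^{F_j}$ and $\sigma^{H_j}$ converge to $f$ and $g$ in $L^1$, and almost everywhere along a subsequence. Since the product of the normalizing constants tends to $1$, the functions $f$ and $g$ satisfy \eqref{eq_hyp} once they are set equal to zero on suitable null sets. Theorem \ref{thm_san} then gives $f=p_Z$ and $g=p_{-Z}$.

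If $U^{-1}V$ has angles $\theta_j\in[0,\pi]$, then $d(U,V)^2=2\sum_j\theta_j^2$. From \eqref{eq_det} and $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$, we get
\begin{equation}\label{eq_cd}
c(U,V)\ge\frac{n-1}{8}\,d(U,V)^2,
\end{equation}
which proves \eqref{eq_w2}.

Finally, suppose that \eqref{eq_w2} holds with a constant $C$. The function $F(U)=U_{11}$ satisfies $\int F\,d\sigma=0$, $\int F^2d\sigma=1/n$ and $|\nabla F|^2=(1-F^2)/2$. Let $\mu_\pm=(1\pm\varepsilon F)\sigma$ and $w=W_2(\mu_+,\mu_-)$. Then $w^2\le C\varepsilon^2/n+o(\varepsilon^2)$. Taylor's formula along an optimal coupling gives
$$\frac{2\varepsilon}{n}=\int F\,d\mu_+-\int F\,d\mu_-\le w\Big(\int|\nabla F|^2d\mu_-\Big)^{1/2}+O(w^2).$$
Letting $\varepsilon\to0$, we obtain $\frac4{n^2}\le\frac Cn\cdot\frac{n-1}{2n}$, that is $C\ge8/(n-1)$.

\subsection{Proof of Theorem \ref{thm_stiefel}}

We claim that $c_k(X,Y)$ is the minimum of $c(U,V)$ over all rotations $U$ and $V$ whose first $k$ columns are $X$ and $Y$. Write $W=U^TV$ in blocks, so that $W_{11}=X^TY$. If $I+W_{11}$ is singular, then $W$ has the eigenvalue $-1$ and both costs are infinite. Otherwise, following \cite{Ner}, put $W'=W_{22}-W_{21}(I+W_{11})^{-1}W_{12}$. Then
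$$\det(I+W)=\det(I+W_{11})\det(I+W').$$
The matrix $W'$ is orthogonal, because $W(x,y)=(-x,W'y)$ when $x=-(I+W_{11})^{-1}W_{12}y$. If $\Pi$ is the projection on the first $k$ coordinates, then $\det(W+\Pi)$ equals both $\det(I+W_{11})\det W'$ and $\det(I+W^T\Pi)=\det(I+W_{11})$. Hence $W'\in\SO(n-k)$. Multiplying the last $n-k$ columns of $V$ on the right by $R\in\SO(n-k)$ changes $W'$ into $W'R$. So the maximum of $\det(I+W')$ is $2^{n-k}$, which proves the claim.

Given $\mu$ and $\nu$ of finite entropy, regard their densities as functions on $\SO(n)$ that depend on the first $k$ columns. This preserves the entropies, and projecting couplings gives the inequality by \eqref{eq_main}. If the last $n-k$ columns of $Z$ vanish, then $p_{\pm Z}$ depend only on the first $k$ columns. By the claim, $\log p_Z(X)+\log p_{-Z}(Y)\le c_k(X,Y)$, and equality follows.

\section{A reverse Hardy--Littlewood--Sobolev inequality}

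Other choices of $\Phi$ in Proposition \ref{prop_rearr} give integral versions of Theorem \ref{thm_san}. For $n=2$ and $n=3$, the next statement is the $L^p$ Blaschke--Santal\'o inequality of Lutwak and Zhang \cite{LZ} in $\R^2$ and $\R^4$, in the bilinear form of \cite{LYZ}.

\begin{thm}
Let $p\ge1/2$ and $q=\frac{n-1}{n-1+p}$. For all nonnegative Borel functions $f$ and $g$ on $\SO(n)$,
$$\iint f(U)g(V)\det\Big(\frac{U+V}{2}\Big)^pd\sigma(U)\,d\sigma(V)\ge C_{n,p}\Big(\int f^qd\sigma\Big)^{1/q}\Big(\int g^qd\sigma\Big)^{1/q},$$
where $C_{n,p}=\int\det\big(\frac{I+U}{2}\big)^pd\sigma(U)$. Equality holds for $f=p_Z^{1/q}$ and $g=p_{-Z}^{1/q}$.
\end{thm}

\begin{proof}
By monotone convergence, we may assume that $f$ and $g$ are bounded. Let $A$ and $B$ be the sets \eqref{eq_AB} associated with $f^q$ and $g^q$. Integrating the radial variables and using \eqref{eq_det},
$$\int_A\int_B|\ip{\psi}{\chi}|^{2p}\,dm\,dm=q^2\iint f(U)g(V)\det\Big(\frac{U+V}{2}\Big)^pd\sigma\,d\sigma.$$
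The sets $A^*$ and $B^*$ correspond to the constant functions $(\int f^qd\sigma)^{1/q}$ and $(\int g^qd\sigma)^{1/q}$. So the inequality is Proposition \ref{prop_rearr} with $\Phi(t)=|t|^{2p}$. For the functions in the last assertion, Lemma \ref{lem_group} gives $A=e^{-P/2}A^*$ and $B=e^{P/2}B^*$, and this change of variables preserves the double integral.
\end{proof}

\section{A concentration of measure estimate for the Haar distribution}

Equip $\SO(n)^N$ with the product measure $\sigma^N$ and the $\ell^2$ product distance, still denoted by $d$.

\begin{thm}
Let $N\ge1$. For all nonempty Borel sets $A,B\subset\SO(n)^N$,
$$\sigma^N(A)\,\sigma^N(B)\le\exp\Big(-\frac{n-1}{8}\,d(A,B)^2\Big).$$
For every $1$-Lipschitz function $F$ on $\SO(n)^N$ and every $t\in\R$,
$$\int e^{tF}d\sigma^N\int e^{-tF}d\sigma^N\le\exp\Big(\frac{2t^2}{n-1}\Big).$$
\end{thm}

The curvature bound gives the same estimates with $(n-2)/2$ in place of $n-1$. For example, if $F$ has a symmetric distribution, we obtain $\sigma^N(F\ge r)\le e^{-(n-1)r^2/4}$ for $r\geq 0$, instead of $e^{-(n-2)r^2/8}$.

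The constants $1/8$ and $2$ cannot be improved, even for $N=1$ and large $n$. Indeed, $F=\sqrt2\,U_{11}$ is $1$-Lipschitz, and $U_{11}$ is distributed as a coordinate of a uniform point of $S^{n-1}$. For $t=s\sqrt n$, both sides of the second estimate tend to $e^{2s^2}$ as $n\to\infty$. For $0<s<1$, the sets $\{\pm U_{11}\ge s\}$ are at distance at least $2\sqrt2\,s$, and the product of their measures is $(1-s^2)^{n+o(n)}$. This matches the first estimate as $s\to0$.

\begin{proof}
We argue as for Maurey's property $(\tau)$ \cite{Mau}. By Theorem \ref{thm_san} and \eqref{eq_cd}, two bounded nonnegative Borel functions with
$$f(U)\,g(V)\le\exp\Big(\frac{n-1}{8}\,d(U,V)^2\Big)$$
satisfy $\int f\int g\le1$ when $N=1$. Integrating out one coordinate at a time extends this to every $N$. For the first estimate, take $f=\mathbf 1_A$ and $g=e^{(n-1)d(A,B)^2/8}\,\mathbf 1_B$. For the second, take $f=e^{tF}$ and $g=e^{-tF-2t^2/(n-1)}$, and use the inequality $|t|\,d\le\frac{n-1}{8}d^2+\frac{2t^2}{n-1}$.
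\end{proof}

\end{document}
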